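\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Localized Energy Estimates in Strictly Concave Domains]{An Elementary Proof of the Localized Energy Estimates for the Wave Equation in Strictly Concave Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Blair's localized energy estimates for the wave equation near a strictly concave boundary, under Dirichlet or Neumann conditions. The equation is treated as an ordinary differential equation in the normal variable, and the estimates come from the near monotonicity of a local $H^{1/2}$ norm in that variable. No Fourier integral operators, pseudodifferential calculus, or sharp trace theorems are used. The argument allows time dependent coefficients and collars of every width.
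\end{abstract}
\maketitle

\section{Introduction}
Throughout, $(M,g)$ is a smooth Riemannian manifold of dimension $n\geq2$ whose boundary is compact and strictly geodesically concave. The model case is the exterior of a strictly convex obstacle. We write $\Delta_g\geq0$ for the Laplacian with one of the boundary conditions
\[
u|_{\partial M}=0\qquad\text{or}\qquad Nu|_{\partial M}=0,
\]
where $N$ is a bounded vector field equal to $\nabla_g d(\cdot,\partial M)$ near $\partial M$, and we set $D_t=-i\partial_t$. The question is how much of the energy of a wave can lie in the collar
\[
S_\delta=\{(t,x)\in[-1,1]\times M:\ d(x,\partial M)\leq\delta\}.
\]

A transversal ray leaves this collar in time $O(\delta)$, and concavity expels even a glancing ray in time $O(\delta^{1/2})$. Ivanovici \cite{Iv} proved the corresponding refinement of local smoothing for the Schr\"odinger equation outside a ball. Blair \cite{B1} showed that such refinements imply Strichartz estimates, and then proved the following general bound for the wave equation \cite[Theorem 1.2]{B2}, in the range $\delta\geq\mu^{-2/3}$.

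\begin{theorem}[Intrinsic localized energy estimates]\label{thm:intrinsic}
Let $\mu\geq1$, and suppose that for $|t|\leq 1$ the function $u(t,\cdot)\in L^2(M)$ lies in the spectral subspace where $\mu/2\leq\sqrt{\Delta_g}\leq2\mu$. Then, uniformly in $\mu$ and $0<\delta\leq1$,
\begin{multline}\label{intrinsic}
\delta^{-\frac14}\mu\|u\|_{L^2(S_\delta)}+\delta^{-\frac14}\|\nabla_{t,x}u\|_{L^2(S_\delta)}+\delta^{-\frac12}\|Nu\|_{L^2(S_\delta)}\lesssim\\
\mu\|u(0,\cdot)\|_{L^2(M)}+\|\nabla_{t,x}u(0,\cdot)\|_{L^2(M)}+\|(D_t^2-\Delta_g)u\|_{L^1([-1,1];L^2(M))}.
\end{multline}
\end{theorem}

This theorem and its time dependent form, Corollary \ref{cor:freq} below, are the main estimates of \cite{B2}, and we give a new proof of both. The Strichartz, square function and Schr\"odinger estimates of that paper are deduced from them in \cite[\S3, \S4.1]{B2}. We do not revisit those deductions.

The only earlier proof we know is that of \cite{B2}. It conjugates the equation to a Friedlander type model by a Fourier integral operator, and builds a tangential commutant in an $S_{1/3,0}$ calculus. Positivity comes from the Fefferman--Phong inequality, and the boundary terms are controlled by Tataru's sharp trace theorems \cite{Tat}. A further frequency decomposition is then needed to reach Theorem \ref{thm:intrinsic}.

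Our multiplier acts in the \emph{normal} variable only. It therefore commutes with every tangential operator, and no normal form is required. After reflection across the boundary there are no boundary terms either, so the two boundary conditions are treated together. The tools are integration by parts, Plancherel's theorem and the spectral theorem. The Neumann $H^{5/6}$ trace estimate, an input in \cite{B2}, comes out as a consequence (Remark \ref{rem:trace}).

Several ingredients have precedents. The closest work in spirit is that of Tacy \cite{Tacy}, who treats interior curved hypersurfaces by estimating small and large normal velocities separately, using commutators in the semiclassical calculus. Order zero multipliers of Hilbert transform type are familiar from local smoothing, as in Doi \cite{Doi}, and two-point functionals from bilinear virial identities \cite{PV}. The reflection is used as in Smith and Sogge \cite{SS}. The identity in \S\ref{ss:normal} is of Rellich type (cf.\ \cite{CHT}), and \S\ref{ss:thin} is a variant of the uniform one dimensional estimate of Burq and Zworski \cite{BZ}.

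\subsection{Estimates in coordinates}
Write points of $\overline{\RR^{n+1}_+}$ as $x=(y,s)$, where $y=(x_0,\dots,x_{n-1})$ includes the time $x_0$, and $s=x_n\geq0$. Let $D=(D_0,\dots,D_n)$ with $D_j=-i\partial_{x_j}$. On a relatively open set $U\subset\overline{\RR^{n+1}_+}$ consider
\begin{equation}\label{P}
P=D_s^2-\sum_{i,j=0}^{n-1}D_ig^{ij}D_j+P_1,\qquad r(x,\eta)=\sum_{i,j=0}^{n-1}g^{ij}(x)\eta_i\eta_j.
\end{equation}
Here $(g^{ij})$ is smooth, real and symmetric, and $P_1$ is a first order operator with bounded coefficients. The boundary is \emph{diffractive} at a point of $U\cap\{s=0\}$ if there
\begin{equation}\label{diffr}
r(x,\eta)=0,\ \eta\neq0\quad\Longrightarrow\quad\partial_sr(x,\eta)>0.
\end{equation}
If $u\in H^1$ and $Pu\in L^2$, then $\partial_s^2u\in L^2_sH^{-1}_y$ locally, so both of the conditions
\begin{equation}\label{BC}
u|_{s=0}=0\qquad\text{or}\qquad\partial_su|_{s=0}=0
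\end{equation}
make sense. We prove a version of the estimates that has no frequency localization.

\begin{theorem}[Localized energy estimates in coordinates]\label{thm:local}
Assume \eqref{diffr} on $U\cap\{s=0\}$, and let $K\subset U$ be compact and $K_\delta=K\cap\{s\leq\delta\}$. If $u\in H^1(U)$ satisfies \eqref{BC} and $Pu\in L^2(U)$, then uniformly in $0<\delta\leq1$,
\[
\delta^{-\frac14}\|Du\|_{L^2(K_\delta)}+\delta^{-\frac12}\|D_su\|_{L^2(K_\delta)}\lesssim\|u\|_{H^1(U)}+\|Pu\|_{L^2(U)}.
\]
\end{theorem}

The next statement contains \cite[Theorem 1.6]{B2}, whose hypotheses imply the ones below. Put $x'=(x_1,\dots,x_n)$ and $Z=[-2,2]\times\RR^n_+$.

\begin{corollary}\label{cor:freq}
Let $P$ be defined on $\overline{\RR^{n+1}_+}$, with $g^{ij}$ bounded, $g^{00}\geq c>0$, and \eqref{diffr} valid for $s=0$, $|y|_\infty<2$. Let $u$ satisfy \eqref{BC}. Suppose that for each $x_0$ the corresponding odd or even extension of $u(x_0,\cdot)\in L^2(\RR^n_+)$ has frequencies $O(\lambda)$, and that
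\begin{equation}\label{tail}
\|u(x_0,\cdot)\|_{L^2(|x'|_\infty\geq3/2)}\lesssim\lambda^{-2}\|u(x_0,\cdot)\|_{L^2(\RR^n_+)}.
\end{equation}
Then for $\lambda$ large, $\lambda^{-2/3}\leq\delta\leq1$, and $Z_\delta=\{|x_0|\leq1,\ 0\leq s\leq\delta\}$,
\begin{equation}\label{freq}
\delta^{-\frac14}\|Du\|_{L^2(Z_\delta)}+\delta^{-\frac12}\|D_su\|_{L^2(Z_\delta)}\lesssim\|Du\|_{L^2(Z)}+\|Pu\|_{L^2(Z)}.
\end{equation}
\end{corollary}

\subsection{Organization of the paper}
In \S\ref{ss:reduction} we reduce Theorem \ref{thm:local} to an inequality for an ordinary differential equation. That inequality is proved in \S\S\ref{ss:normal}--\ref{ss:thin}, the main step being Lemma \ref{lem:main}. Corollary \ref{cor:freq} follows in \S\ref{ss:freq}, and Theorem \ref{thm:intrinsic} in \S\ref{sec:intrinsic}.

\section{Localized energy estimates}
Let $\HH$ be a complex Hilbert space. We use $|\cdot|$ for its norm and for the operator norm, and a prime for $d/ds$.

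\begin{proposition}\label{prop:ode}
Let $\lambda\geq1$, and let $R(s)$, $s\geq0$, be a $C^2$ family of bounded self-adjoint operators on $\HH$ with
\begin{equation}\label{hyp}
R'(s)\geq c_0\lambda^2,\qquad|R'(s)|+|R''(s)|\leq C_0\lambda^2,
\end{equation}
where $c_0>0$. Let $u\in H^2((0,\infty);\HH)$ vanish for large $s$ and satisfy $u(0)=0$ or $u'(0)=0$. Set
\[
f=u''+Ru,\qquad\EE=\int_0^\infty\big(\lambda^2|u|^2+|u'|^2+|f|^2\big)\,ds.
\]
Then for all $\delta>0$, with constants depending only on $c_0$ and $C_0$,
\[
\lambda^2\int_0^\delta|u|^2\,ds\lesssim\delta^{\frac12}\EE,\qquad\int_0^\delta|u'|^2\,ds\lesssim\delta\,\EE.
\]
\end{proposition}

\subsection{Reduction to an ordinary differential equation}\label{ss:reduction}
We first derive Theorem \ref{thm:local} from the proposition. Only small $\delta$ matter, so by compactness we may work near one boundary point.

Finsler's lemma \cite{Fi} states that if a real quadratic form $A$ is positive on the nonzero null vectors of another form $B$, then $A+\kappa B$ is positive definite for some $\kappa\in\RR$. Hence $\partial_sr+\kappa r$ is positive definite at our point for some $\kappa$. (In \cite[Theorem 1.6]{B2} this is assumed with $\kappa=0$, and for Theorem \ref{thm:intrinsic} any small $\kappa>0$ works.) Substitute $s=\phi(\sigma)=\sigma+\kappa\sigma^2/4$ and multiply $P$ by $(\phi')^2$. This preserves \eqref{P} and \eqref{BC}. It replaces $r$ by $(\phi')^2r$, whose $\sigma$-derivative at $\sigma=0$ is $\partial_sr+\kappa r$. We may therefore assume that the matrix $\partial_sg$, where $g=(g^{ij})$, is positive definite near the point.

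Choose a smooth cutoff $0\leq\chi\leq1$, compactly supported in that neighborhood and equal to $1$ on a box $V\times[0,\varepsilon]$ about the point. Put
\[
\tilde g(y,s)=(\chi g)(y,0)+\int_0^s\big(\chi\,\partial_sg+(1-\chi)\mathrm{Id}\big)(y,\sigma)\,d\sigma.
\]
Then $\tilde g=g$ on the box, and $\partial_s\tilde g$ is uniformly positive definite. Also, $b=\tilde g-s\,\mathrm{Id}$ is smooth, compactly supported in $y$, and independent of $s$ for large $s$. After multiplying $u$ by a cutoff that is independent of $s$ near $s=0$, we may assume that $u$ is supported in the box. Define
\[
R(s)=\sum_{i,j}D_i\tilde g^{ij}D_j+s,\qquad f=u''+Ru.
\]
Then $\|f\|_{L^2}\lesssim\|u\|_{H^1}+\|Pu\|_{L^2}$, and for $v\in H^1(\RR^n_y)$,
\begin{equation}\label{forms}
\langle R'v,v\rangle\approx\|v\|_{H^1}^2,\qquad|\langle R''v,v\rangle|\lesssim\|v\|_{H^1}^2.
\end{equation}

Take a real Littlewood--Paley partition $\sum_{k\geq0}\beta_k(\xi)^2=1$ on $\RR^n$, with $\langle\xi\rangle\approx2^k$ on the support of $\beta_k$ and $|\nabla\beta_k|\lesssim2^{-k}$. Let $\HH_k\subset L^2(\RR^n_y)$ consist of the functions with Fourier support in that of $\beta_k$, and let $\Pi_k$ be the orthogonal projection onto it. By \eqref{forms}, the operators $R_k=\Pi_kR|_{\HH_k}$ satisfy \eqref{hyp} with $\lambda=2^k$, uniformly in $k$. The function $u_k=\beta_k(D_y)u$ inherits the boundary condition and solves
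\[
u_k''+R_ku_k=\beta_k(D_y)f+\Pi_k[R,\beta_k(D_y)]u.
\]
In particular $u_k\in H^2((0,\infty);\HH_k)$. Applying Proposition \ref{prop:ode} to each $u_k$ and summing in $k$ gives Theorem \ref{thm:local}, provided that uniformly in $s$,
\begin{equation}\label{comm}
\sum_k\|[R(s),\beta_k(D_y)]v\|_{L^2}^2\lesssim\|v\|_{H^1}^2.
\end{equation}

The Fourier transform of $[R(s),\beta_k(D_y)]v$ is
\[
(2\pi)^{-n}\sum_{i,j}\int\widehat{b^{ij}}(\xi-\eta,s)\,\xi_i\eta_j\,\big(\beta_k(\eta)-\beta_k(\xi)\big)\,\widehat v(\eta)\,d\eta.
\]
The $\ell^2_k$ norm of $\beta_k(\eta)-\beta_k(\xi)$ is $O(|\xi-\eta|/\langle\xi\rangle)$. This follows from the mean value theorem when $|\xi-\eta|\leq\langle\xi\rangle/2$, and is trivial otherwise. The $\ell^2_k$ norm of the last display is thus at most a constant times the convolution of $|\xi||\widehat b|\in L^1$ with $|\xi||\widehat v|$. Young's inequality proves \eqref{comm}.

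\subsection{Reflection and the normal derivative}\label{ss:normal}
We turn to Proposition \ref{prop:ode}. Until the end of \S\ref{ss:thin}, the letters $s,t,x$ all denote values of the normal variable.

Extend $u$ to $\RR$ as an odd function if $u(0)=0$, and as an even function otherwise. The extension lies in $H^2(\RR;\HH)$ and solves
\[
u''+Wu=f,\qquad W(s)=R(|s|),
\]
where $f$ has the same parity as $u$. The boundary condition is not used again. By mollifying $u$ and redefining $f$ through this equation, we may assume $u\in C_c^\infty(\RR;\HH)$. Write $\|\cdot\|$ for the norm of $L^2(\RR;\HH)$, and normalize so that
\[
\|u\|\leq1,\qquad\|u'\|\leq\lambda,\qquad\|f\|\leq\lambda.
\]
With $m=|u|^2$, we must prove
\begin{equation}\label{goal}
\int_{|s|<\delta}m\lesssim\delta^{\frac12},\qquad\int_{|s|<\delta}|u'|^2\lesssim\lambda^2\delta.
\end{equation}

Let $\delta_0=\lambda^{-2/3}$ be the Airy scale, and assume $\delta\geq\delta_0$ until \S\ref{ss:thin}. We use the weight $w(x)=e^{-|x|/\delta}$. Since $w''\leq\delta^{-2}w$ as measures and $m\geq0$,
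\begin{equation}\label{weight}
\int w(x)\,m''(x+\rho)\,dx\leq e\,\delta^{-2}\int wm\qquad\text{for }|\rho|\leq\delta.
\end{equation}

The function $E=|u'|^2+\langle Wu,u\rangle$ satisfies $E'=\langle W'u,u\rangle+2\Re\langle f,u'\rangle$, so $\sup|E|\lesssim\lambda^2$. The equation also gives
\[
2|u'|^2=E+\tfrac12m''-\Re\langle f,u\rangle.
\]
Integrating this against $w$ and using \eqref{weight}, we find
\[
\int w|u'|^2\lesssim\lambda^2\delta+\delta^{-2}+\lambda\lesssim\lambda^2\delta.
\]
This is the second bound in \eqref{goal}.

\subsection{The monotonicity argument}\label{ss:main}
A wave that grazes the collar has normal frequency about $\lambda\delta^{1/2}$, so we work on intervals of the reciprocal length. Set
\[
\ell=\lambda^{-1}\delta^{-\frac12}\leq\delta_0,\qquad I_x=(x-\ell,x+\ell),
\]
and define the local mean and oscillation of $u$ by
\[
v(x)=\frac1{2\ell}\int_{I_x}u,\qquad G(x)=|u(x+\ell)-v(x)|^2+|u(x-\ell)-v(x)|^2.
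\]

\begin{lemma}\label{lem:main}
The quantity $X=\int wG+\int(1-w)|v|^2$ satisfies
\[
X\lesssim\delta^{\frac12}+\frac\ell\delta\int wm.
\]
\end{lemma}

\begin{proof}
Let $J(s,t)=\Re\langle u(s),u(t)\rangle$ and
\[
Q(x)=\iint_{I_x\times I_x}\frac{(\partial_t-\partial_s)J(s,t)}{s-t}\,ds\,dt.
\]
Because $J$ is symmetric, the integrand is smooth, and $Q\in C_c^\infty(\RR)$. One may think of $Q$ as the squared $\dot H^{1/2}(I_x)$ norm of $u$, or as the action of an oscillator. We show that, up to errors, $Q$ dominates $G$ and increases with $|x|$ at the rate $|v|^2/\delta$.

\smallskip
\emph{Lower bound for $Q$.} Write $2J=m(s)+m(t)-d(s,t)$, where $d=|u(s)-u(t)|^2$. By the symmetry of $d$,
\[
Q(x)=\iint_{I_x\times I_x}\frac{\partial_sd}{s-t}\,ds\,dt-\frac12\iint_{I_x\times I_x}\frac{m'(s)-m'(t)}{s-t}\,ds\,dt.
\]
Since $d=O(|s-t|^2)$, we may integrate by parts in $s$. For $t\in I_x$ this gives
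\[
\int_{I_x}\frac{\partial_sd}{s-t}\,ds=\frac{d(x+\ell,t)}{x+\ell-t}+\frac{d(x-\ell,t)}{t-x+\ell}+\int_{I_x}\frac{d(s,t)}{(s-t)^2}\,ds.
\]
The right side is at least $(d(x+\ell,t)+d(x-\ell,t))/(2\ell)$. By Jensen's inequality, the first double integral is therefore at least $G(x)$. The second double integral is $4\ell^2$ times an average of $m''(x+\rho)$ over $|\rho|\leq\ell$, with respect to a probability measure independent of $x$. Hence \eqref{weight} yields
\begin{equation}\label{lower}
\int wQ\geq\int wG-2e\,\frac{\ell^2}{\delta^2}\int wm.
\end{equation}

\smallskip
\emph{The derivative of $Q$.} Differentiating in $x$ applies $\partial_s+\partial_t$ to the integrand, so the numerator becomes $(\partial_t^2-\partial_s^2)J$. The equation then gives
\begin{multline}\label{Qprime}
Q'(x)=\Re\iint_{I_x\times I_x}\Big\langle\frac{W(s)-W(t)}{s-t}\,u(s),u(t)\Big\rangle\,ds\,dt\\
-2\Re\,\mathrm{p.v.}\!\iint_{I_x\times I_x}\frac{\langle f(s),u(t)\rangle}{s-t}\,ds\,dt.
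\end{multline}
The Hilbert transform is bounded on $L^2(\RR;\HH)$ by Plancherel's theorem, so the last term is at most $2\pi\|f\|_{L^2(I_x)}\|u\|_{L^2(I_x)}$ in absolute value.

If $|x|\geq\ell$, the difference quotient of $W$ equals $\sgn(x)R'(|x|)+O(\lambda^2\ell)$. Its leading part contributes $4\ell^2\sgn(x)\langle R'(|x|)v(x),v(x)\rangle$ to \eqref{Qprime}. If $|x|<\ell$, the quotient is $O(\lambda^2)$, so both the first term of \eqref{Qprime} and $\lambda^2\ell^2|v(x)|^2$ are $O(\lambda^2\ell\|u\|_{L^2(I_x)}^2)$. Since $\lambda^2\ell^2=\delta^{-1}$, we obtain from \eqref{hyp} that for all $x\neq0$,
\begin{equation}\label{mono}
\sgn(x)\,Q'(x)\geq4c_0\delta^{-1}|v(x)|^2-C\,\Theta(x),
\end{equation}
where
\[
\Theta(x)=\|f\|_{L^2(I_x)}\|u\|_{L^2(I_x)}+\lambda^2\ell\big(\ell+\mathbf 1_{|x|<\ell}\big)\|u\|_{L^2(I_x)}^2.
\]

\smallskip
\emph{Integration.} We have $0\leq1-w\leq1$ everywhere, and $1-w\leq\ell/\delta$ for $|x|<\ell$. By the Cauchy--Schwarz inequality and Fubini's theorem,
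\[
\delta\int(1-w)\Theta\lesssim\delta\lambda\ell+\delta\lambda^2\ell^3+\lambda^2\ell^3\int_{|s|<2\ell}m\lesssim\delta^{\frac12}+\frac\ell\delta\int wm.
\]
Here we used $\delta\lambda\ell=\delta^{1/2}$ and $\delta\lambda^2\ell^3=\ell\leq\delta^{1/2}$. Now multiply \eqref{mono} by $\delta(1-w)$ and integrate. The function $\delta\sgn(x)(1-w)$ is continuous and has derivative $w$, so
\[
\int wQ+4c_0\int(1-w)|v|^2\leq C\Big(\delta^{\frac12}+\frac\ell\delta\int wm\Big).
\]
Together with \eqref{lower} and $\ell\leq\delta$, this proves the lemma.
\end{proof}

We absorb the error term in the lemma by a Poincar\'e inequality at the scale $\delta_0$. Comparing $v(x)$ with $v(x+2\delta_0)$ gives
\[
\int_{-\delta_0}^{\delta_0}|v|^2\leq2\int_{\delta_0}^{3\delta_0}|v|^2+8\delta_0^2\int_{-\delta_0}^{3\delta_0}|v'|^2.
\]
Since $2\ell v'(x)=u(x+\ell)-u(x-\ell)$, we have $\delta_0^2|v'|^2\leq(\delta_0/\ell)^2G=(\delta/\delta_0)G$. Moreover, $w\gtrsim1$ for $|x|\leq3\delta_0$, and $1-w\gtrsim\delta_0/\delta$ for $|x|\geq\delta_0$. It follows that $\int_\RR|v|^2\lesssim(\delta/\delta_0)X$. In view of
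\begin{equation}\label{split}
m(x+\ell)\leq2G(x)+2|v(x)|^2,
\end{equation}
we conclude that
\begin{equation}\label{core}
\int wm\lesssim\frac{\delta}{\delta_0}X.
\end{equation}

The error term in Lemma \ref{lem:main} is thus bounded by a constant times $(\ell/\delta_0)X=(\delta_0/\delta)^{1/2}X$. As $X$ is finite, there is a constant $L\geq4$, depending only on $c_0$ and $C_0$, such that
\[
X\lesssim\delta^{\frac12}\qquad\text{for }\delta\geq L\delta_0.
\]
For such $\delta$ we have $\ell\leq\delta/4$, and both $w$ and $1-w$ are bounded below on $\delta/4\leq|x|\leq5\delta/4$. So \eqref{split} gives
\[
\int_{\delta/2\leq|s|\leq\delta}m\lesssim\delta^{\frac12}\qquad\text{for }\delta\geq L\delta_0,
\]
while \eqref{core} with $\delta=L\delta_0$ gives $\int_{|s|\leq L\delta_0}m\lesssim\delta_0^{1/2}$. Summing over dyadic shells proves the first bound in \eqref{goal} for every $\delta\geq\delta_0$.

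\subsection{Collars thinner than the Airy scale}\label{ss:thin}
For $\delta<\delta_0$, both bounds in \eqref{goal} follow from
\begin{equation}\label{sup}
|u(s)|\lesssim\delta_0^{-\frac14},\qquad|u'(s)|\lesssim\lambda\qquad\text{for }|s|\leq\delta_0.
\end{equation}
To prove this we freeze the coefficient at $A=R(0)$. For $a\in\RR$ let
\[
k_a(s)=\tfrac12\sgn(s)\cos(s\sqrt a)\quad(a\geq0),\qquad k_a(s)=\tfrac12\sgn(s)\,e^{-|s|\sqrt{-a}}\quad(a<0).
\]
Then $k_a''+ak_a$ is the derivative of the Dirac mass at $0$. By the spectral theorem, $|k_A(s)|\leq\frac12$, and
\[
z'=k_A*(z''+Az)\qquad\text{for }z\in C_c^\infty(\RR;\HH).
\]
Take $z=\chi u$, where $\chi\in C_c^\infty(-2\delta_0,2\delta_0)$ equals $1$ on $[-\delta_0,\delta_0]$ and $|\chi^{(j)}|\lesssim\delta_0^{-j}$. Then
\begin{equation}\label{zprime}
z'=2k_A*(\chi'u)'+k_A*F,\qquad F=\chi f-\chi(W-A)u-\chi''u.
\end{equation}

By \eqref{goal} with $\delta=2\delta_0$, the $L^1(-2\delta_0,2\delta_0)$ norms of $u$ and $u'$ are $O(\delta_0^{3/4})$ and $O(\lambda\delta_0)$ respectively. On this interval $|W-A|\lesssim\lambda^2\delta_0=\delta_0^{-2}$. Recalling that $\lambda=\delta_0^{-3/2}$, we get
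\[
\|F\|_{L^1}\lesssim\delta_0^{-\frac54}\leq\lambda,\qquad\|\chi'u\|_{L^1}\lesssim\delta_0^{-\frac14},\qquad\|(\chi'u)'\|_{L^1}\lesssim\lambda.
\]
Hence $|z'|\lesssim\lambda$. Integrating \eqref{zprime} from $-2\delta_0$ also gives
\[
|z(s)|\lesssim\|\chi'u\|_{L^1}+\delta_0\|F\|_{L^1}\lesssim\delta_0^{-\frac14}\qquad\text{for }|s|\leq\delta_0.
\]
This proves \eqref{sup}, and with it Proposition \ref{prop:ode} and Theorem \ref{thm:local}.

\begin{remark}\label{rem:trace}
Without the normalization, \eqref{sup} gives $\lambda^{5/3}|u(0)|^2\lesssim\EE$. Summing in $k$ as in \S\ref{ss:reduction} shows that $u|_{s=0}\in H^{5/6}_{\mathrm{loc}}$ under the hypotheses of Theorem \ref{thm:local}. This is Tataru's trace estimate for the diffractive Neumann problem \cite{Tat}.
\end{remark}

\subsection{Frequency localized solutions}\label{ss:freq}
We now prove Corollary \ref{cor:freq}, which only requires removing the tails. Let $B$ be the right side of \eqref{freq}, and let $T=Z\cap\{|x'|_\infty\geq3/2\}$. For each $x_0$, Poincar\'e's inequality on a cube gives
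\[
\|u(x_0,\cdot)\|_{L^2}\lesssim\|\nabla_{x'}u(x_0,\cdot)\|_{L^2}+\|u(x_0,\cdot)\|_{L^2(|x'|_\infty\geq3/2)}.
\]
For large $\lambda$ the last term is absorbed using \eqref{tail}. Thus $\|u\|_{L^2(Z)}\lesssim B$ and $\|u\|_{L^2(T)}\lesssim\lambda^{-2}B$. Theorem \ref{thm:local} now proves \eqref{freq} on the part of $Z_\delta$ where $|x'|_\infty\leq7/4$.

Let $\chi$ be a smooth function with bounded derivatives, supported in $T$ and equal to $1$ where $|x_0|\leq1$ and $|x'|_\infty\geq7/4$. For $j\geq1$, integration by parts, \eqref{BC} and the frequency localization give
\[
\|\chi D_ju\|_{L^2}^2\lesssim\big(\|D_j^2u\|_{L^2(Z)}+\|D_ju\|_{L^2(Z)}\big)\|u\|_{L^2(T)}\lesssim\lambda^{-1}B^2.
\]
Pairing $Pu$ with $\chi^2u$ and using $g^{00}\geq c$ gives
\[
\|\chi D_0u\|_{L^2}^2\lesssim\sum_{j\geq1}\|\chi D_ju\|_{L^2}^2+B\|u\|_{L^2(T)}\lesssim\lambda^{-1}B^2.
\]
Since $\lambda^{-1}\leq\delta$, this proves \eqref{freq} on the rest of $Z_\delta$.

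\section{Intrinsic localized energy estimates}\label{sec:intrinsic}
It remains to prove Theorem \ref{thm:intrinsic}. In geodesic normal coordinates the metric is $ds^2+h(s)$ and $N=\partial_s$. Strict concavity means that $\partial_sh$ is positive definite at $s=0$. The operator $\Delta_g-D_t^2$ has the form \eqref{P} with $r=\tau^2-\sum h^{ij}\eta_i\eta_j$, where $\tau$ is dual to $t$. Nonzero null vectors of $r$ have $\eta\neq0$, so \eqref{diffr} holds.

Suppose first that $u$ solves the homogeneous equation, and extend it to all times. The energy $\mathbf e=\|\nabla_{t,x}u(t,\cdot)\|_{L^2(M)}$ is conserved. By spectral localization $\mu\|u(t,\cdot)\|_{L^2(M)}\lesssim\mathbf e$, so $\|u\|_{H^1((-2,2)\times M)}\lesssim\mathbf e$. Theorem \ref{thm:local}, applied in finitely many charts, gives for small $\delta$
\begin{equation}\label{free}
\delta^{-\frac14}\|\nabla_{t,x}u\|_{L^2(S_\delta)}+\delta^{-\frac12}\|Nu\|_{L^2(S_\delta)}\lesssim\mathbf e.
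\end{equation}
For $\delta$ bounded below, \eqref{free} follows from conservation of energy.

The function $\tilde u=-\mu\Delta_g^{-1}\partial_tu$ is another spectrally localized solution. It has energy $O(\mathbf e)$ and satisfies $\partial_t\tilde u=\mu u$. Applying \eqref{free} to $\tilde u$ bounds the first term of \eqref{intrinsic}.

In general, let $F=(D_t^2-\Delta_g)u$, which has the same spectral localization as $u$. Duhamel's formula reads
\[
u(t)=u_{\mathrm{hom}}(t)-\int_0^t\frac{\sin\big((t-t')\sqrt{\Delta_g}\big)}{\sqrt{\Delta_g}}F(t')\,dt',
\]
where $u_{\mathrm{hom}}$ is the homogeneous solution with the Cauchy data of $u$. For each $t'$, the integrand is a homogeneous solution of energy $\|F(t')\|_{L^2(M)}$. It vanishes at $t=t'$, so $\nabla_{t,x}$ passes under the integral sign. The homogeneous case and Minkowski's inequality now give \eqref{intrinsic}. \qed

\end{document}
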